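\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=80pt]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
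\renewcommand{\setminus}{\smallsetminus}

\title[Homology and $K$-theory of ample groupoids: a short proof]{Homology and $K$-theory of torsion-free ample groupoids:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an ample groupoid with torsion-free stabilizers that satisfies the strong Baum--Connes conjecture, Proietti and Yamashita found a spectral sequence from groupoid homology to the $K$-theory of reduced crossed products. We give a short proof of their theorem, with arbitrary separable coefficients. The spectral sequence comes from an explicit tower of mapping cones, and its convergence comes from one explicit homotopy. Triangulated categories, the induction--restriction adjunction and $E$-theory are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper concerns the passage from the homology of an ample groupoid to the $K$-theory of its reduced crossed products. Ample groupoids encode dynamics on totally disconnected spaces, such as Cantor minimal systems, higher-rank graphs and tilings. Their homology, defined by Crainic and Moerdijk \cite{CM}, can often be computed by hand, and Matui's HK conjecture \cite{Mat} drew attention to how closely it follows $K$-theory. The general link between the two invariants is the following theorem of Proietti and Yamashita \cite[Theorem A]{PY1}, which we prove again here.

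\begin{theoremA}[Theorem \ref{thm:main}]\label{thm:A}
Let $G$ be a second countable Hausdorff ample groupoid. Assume that its stabilizers are torsion-free and that it satisfies the strong Baum--Connes conjecture. Then every separable $G$-C$^*$-algebra $A$ has a convergent spectral sequence
\[
E^2_{pq}=H_p(G,K_q(A))\Rightarrow K_{p+q}(G\ltimes A).
\]
\end{theoremA}

The strong Baum--Connes conjecture has the same meaning as in \cite{PY1}, see Section \ref{sec:bc}. By a theorem of Tu \cite{Tu}, it holds for all amenable groupoids.

The original proof belongs to the theory of Meyer and Nest \cite{MN,Mey}. It needs the triangulated structure of $\KK^G$, the adjunction between induction and restriction \cite{Bon}, and Meyer's theorems on complementary subcategories and on the convergence of the ABC spectral sequence. The limit is identified by showing that induced algebras generate $\KK^G$. That step uses equivariant $E$-theory and its agreement with $\KK$-theory under a nuclearity assumption.

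Later work has extended this framework. B\"onicke and Proietti \cite{BP} treat all \'etale groupoids and identify the limit with topological $K$-theory, again using the adjunction and $E$-theory. Miller \cite{Mil} proves functoriality for groupoid correspondences, and Proietti and Yamashita \cite{PY2} lift the construction to a stable $\infty$-category. The going-down principle of \cite{Bon,Mao} passes from local to global statements without triangulated categories, but it relies on the same adjunction and on simplicial models for proper actions.

\medskip
Our proof works with $*$-homomorphisms and ordinary $K$-theory. Kasparov theory enters only at the last step, where the hypothesis is used to replace $A$ by an algebra over a proper $G$-space $Z$. For such an algebra we construct $A=A_0,A_1,A_2,\dots$, where $A_{p+1}$ is the mapping cone of an inclusion of an induced algebra $P_p$ into a stabilization of $A_p$. We take
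\[
P_p=I_p\oplus LA_p,
\]
and each summand has its own task. The summand $LA_p$ is the pullback of $A_p$ to $G$. It makes $K_q(P_\bullet)$ a resolution of $K_q(A)$, and so determines the second sheet. The summand $I_p$ is the ideal of $A_p$ over the set $\{\phi_p>0\}$, for an invariant bump function $\phi_p$ on $Z$. It lets us slide the connecting map $C_0(0,1)\otimes A_p\to A_{p+1}$ off the end of the cone, by the homotopy
\[
h\otimes a\longmapsto\bigl(t\mapsto h(t-\tau\phi_p)\,a\bigr)\qquad(0\le\tau\le1).
\]
At $\tau=1$ this map vanishes over $\{\phi_p>1\}$. As $p$ varies these sets cover $Z$, so every $K$-theory class of $G\ltimes A_p$ is killed by finitely many connecting maps. This is exactly what convergence requires.

Several ingredients are borrowed. Resolving by induced algebras, passing to a proper algebra, and using slices of $Z$ are ideas taken from \cite{PY1}. Realizing a resolution by mapping cones goes back, for C$^*$-algebras, to Schochet \cite{Sch}, and our tower is a concrete instance of the phantom towers of \cite{Chr,Mey}. The inclusion of $LA$ as diagonal operators is the usual model for the counit of the adjunction \cite{MN,BP}. The vanishing argument follows the classical bound of cup length by Lusternik--Schnirelmann category or Schwarz genus \cite{Sva}; see \cite{AK} for related ideas in $\KK$-theory for compact groups. What we add is the summand $I_p$ and the homotopy above, which replace both the generation theorem and the abstract convergence theorem. We do not reprove the generation theorem, or the extensions in \cite{BP,Mil,PY2}, since Theorem \ref{thm:A} does not need them.

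\medskip
Section \ref{sec:prelim} fixes notation and lists the standard facts we use. In Section \ref{sec:approx} we build the tower and prove the vanishing statement. Theorem \ref{thm:A} is deduced in Section \ref{sec:main}. Section \ref{sec:examples} looks at cocompact actions and at the effect of torsion.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a second countable, locally compact, Hausdorff, ample groupoid with range and source maps $r,s$. Its unit space $X$ is open and closed in $G$. The word \emph{bisection} always means a compact open bisection, and we fix a countable partition $G=\coprod_iU_i$ into bisections. C$^*$-algebras other than multiplier algebras are separable, ideals are closed, and crossed products are reduced.

\subsection{Groupoid homology}

Let $R=C_c(G,\Z)$ be the convolution ring, with its subring $S=C_c(X,\Z)$. Modules $N$ over either ring are assumed unitary, that is, $SN=N$. As right $S$-modules we have $R=\bigoplus_i1_{U_i}S$ and $1_{U_i}S\simeq1_{s(U_i)}S$. Hence for every $S$-module $N$ there is an isomorphism of groups
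\begin{equation}\label{eq:free}
\bigoplus_i1_{s(U_i)}N\to R\otimes_SN,\qquad(x_i)_i\mapsto\sum_i1_{U_i}\otimes x_i.
\end{equation}
We call the $R$-modules $R\otimes_SN$ \emph{induced}, and write $\eta\colon N=S\otimes_SN\to R\otimes_SN$ for the canonical map.

The homology $H_\bullet(G,M)$ of an $R$-module $M$ is the homology of the bar complex
\[
C_n(M)=C_c(G^{(n)},\Z)\otimes_SM=R^{\otimes_Sn}\otimes_SM
\]
with differential $\sum_{i=0}^n(-1)^id_i$. For $i\ge1$, the map $d_i$ multiplies the $i$-th tensor factor into the next one. The map $d_0$ replaces the first factor $f$ by $s_*f\in S$, where $s_*1_U=1_{s(U)}$, and multiplies this into the next one. Thus $H_0(G,M)$ is the quotient of $M$ by the relations $1_Um=1_{s(U)}m$.

The next lemma is standard homological algebra.

\begin{lemm}\label{lem:acyclic}
The map $\eta$ induces an isomorphism $N\simeq H_0(G,R\otimes_SN)$. If $\cdots\to T_1\to T_0\to M\to0$ is an exact sequence of $R$-modules with every $T_p$ induced, then $H_p(G,M)$ is isomorphic to the $p$-th homology of the complex $H_0(G,T_\bullet)$.
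\end{lemm}

\begin{proof}
Augment $C_n(R\otimes_SN)=R^{\otimes_S(n+1)}\otimes_SN$ by $d_0\colon R\otimes_SN\to N$, and let $h$ apply $\eta$ to the factor $N$. In degree $n\ge-1$ we have $d_{n+1}h=\id$ and $d_ih=hd_i$ for $i\le n$, so $(-1)^{n+1}h$ is a contraction. This proves the first claim, and shows that induced modules have no higher homology.

By \eqref{eq:free} the functors $C_n$ are exact, so short exact sequences of modules give long exact sequences in homology. Split the resolution into sequences $0\to M_{p+1}\to T_p\to M_p\to0$ with $M_0=M$. Then $H_0(G,M_p)$ is the cokernel of $H_0(G,T_{p+1})\to H_0(G,T_p)$, and for $p\ge1$,
\[
H_p(G,M)\simeq H_1(G,M_{p-1})\simeq\ker\bigl(H_0(G,M_p)\to H_0(G,T_{p-1})\bigr).\qedhere
\]
\end{proof}

\subsection{Operator \texorpdfstring{$K$}{K}-theory}

We write $\Sigma D=C_0((0,1),D)$ and identify $K_q(D)$ with $K_{q-1}(\Sigma D)$. Besides homotopy invariance and continuity, we use two facts.
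\begin{enumerate}
\item[(K1)] The inclusion of a full hereditary C$^*$-subalgebra induces an isomorphism in $K$-theory \cite{Bro,Exe}.
\item[(K2)] An inclusion $P\subset D$ has the \emph{mapping cone} $C=\{f\in C_0((0,1],D)\mid f(1)\in P\}$. Evaluation at $1$ and the inclusions $P\subset D$ and $\Sigma D\subset C$ induce an exact sequence \cite[Section 15.3]{Bla}
\[
\cdots\to K_q(C)\to K_q(P)\to K_q(D)\to K_{q-1}(C)\to\cdots.
\]
\end{enumerate}

\subsection{Actions and crossed products}

Let $(A,\alpha)$ be a $G$-C$^*$-algebra. A bisection $U$ acts by an isomorphism $1_{s(U)}A\to1_{r(U)}A$ between direct summands. We extend it by zero to an endomorphism $\alpha_U$ of $A$. Then $\alpha_U\alpha_V=\alpha_{UV}$, and $\alpha_U$ is the orthogonal sum of $\alpha_V$ and $\alpha_W$ when $U=V\sqcup W$. Therefore $1_Ux=(\alpha_U)_*x$ defines an $R$-module structure on $K_q(A)$, which is unitary by continuity. This is the coefficient module in Theorem \ref{thm:A}.

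The crossed product $G\ltimes A$ \cite{KS} contains $A$ and is the closed span of the elements $au_U$ for $a\in A$ and bisections $U$. Here the $u_U$ are partial isometries in the multiplier algebra, additive in $U$, with
\[
u_Uu_V=u_{UV},\qquad u_U^*=u_{U^{-1}},\qquad u_Ua=\alpha_U(a)u_U,\qquad u_V=1_V\ \text{ for }V\subset X.
\]
Being defined by the regular representation, the functor $G\ltimes-$ preserves inclusions and satisfies $G\ltimes C_0(T,A)=C_0(T,G\ltimes A)$ for an interval $T$.

As maps into $G\ltimes A$, the homomorphisms $\alpha_{s(U)}$ and $\alpha_U$ are conjugate by $u_U$, so they agree in $K$-theory. The inclusion $A\subset G\ltimes A$ thus induces a map
\[
\kappa_A\colon H_0(G,K_q(A))\to K_q(G\ltimes A),
\]
which is natural for equivariant $*$-homomorphisms.

\subsection{Proper algebras and the Baum--Connes conjecture}\label{sec:bc}

Let $Z$ be a locally compact Hausdorff $G$-space. A \emph{$G\ltimes Z$-algebra} is a $G$-C$^*$-algebra $A$ whose $C_0(X)$-algebra structure comes from a $C_0(Z)$-algebra structure satisfying $\alpha_U(fa)=\alpha_U(f)\alpha_U(a)$. Functions in $C_b(Z)$ then act as central multipliers of $A$, and the invariant ones commute with every $\alpha_U$. For open $O\subset Z$ we put $A_O=C_0(O)A$, so that $\alpha_U(A_O)=A_{UO}$.

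The space $Z$ is \emph{proper} if the map $G\times_XZ\to Z\times Z$, $(g,z)\mapsto(gz,z)$, is proper. In that case $A$ is called proper as well. Since $A$ is separable, $A=A_O$ for some $\sigma$-compact open set $O$. Replacing $Z$ by $GO$, we may always take $Z$ to be $\sigma$-compact.

In \cite{PY1}, the \emph{strong Baum--Connes conjecture} is the statement that $C_0(X)$ is $\KK^G$-equivalent to a $G\ltimes Z$-algebra $Q$, where $Z$ is proper, the map $Z\to X$ is open and surjective, and $Q$ is a continuous field of nuclear C$^*$-algebras over $Z$. Of the conditions on $Z$ and $Q$ we need only properness.

From Le Gall's theory \cite{LG1,LG2} we use the definition of an equivariant cycle and the following basic fact.
\begin{enumerate}
\item[(K3)] Tensoring over $C_0(X)$ with a $G$-C$^*$-algebra defines a functor $\KK^G\to\KK^G$. Forgetting the action and taking the crossed product (descent) define functors $\KK^G\to\KK$.
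\end{enumerate}

\section{Approximation by induced algebras}\label{sec:approx}

\subsection{Induced algebras}

We recognize induced algebras by the presence of a fundamental domain.

\begin{defi}
An ideal $B$ of a $G$-C$^*$-algebra $A$ is \emph{fundamental} if $B\,\alpha_U(B)=0$ for every bisection $U\subset G\setminus X$, and the ideals $\alpha_U(B)$, for all bisections $U$, span a dense subspace of $A$. We call $A$ \emph{induced} if it has a fundamental ideal.
\end{defi}

The direct sum of two induced algebras is again induced.

\begin{lemm}\label{lem:induced}
If $A$ is induced, then $K_q(A)$ is an induced module and $\kappa_A$ is an isomorphism.
\end{lemm}

\begin{proof}
Let $B$ be a fundamental ideal and $b,b'\in B$. If $U$ and $V$ are disjoint bisections, then $U^{-1}V$ misses $X$, so
\[
\alpha_U(b)\alpha_V(b')=\alpha_U\bigl(b\,\alpha_{U^{-1}V}(b')\bigr)=0.
\]
Hence the ideals $\alpha_{U_i}(B)\simeq1_{s(U_i)}B$ are mutually orthogonal. Their span is dense, because $\alpha_U(b)$ is the finite sum $\sum_i\alpha_{U_i}(1_{s(U\cap U_i)}b)$. So $A$ is their direct sum, and by \eqref{eq:free} the natural map $R\otimes_SK_q(B)\to K_q(A)$ is bijective.

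By Lemma \ref{lem:acyclic}, the inclusion $B\subset A$ now induces $K_q(B)\simeq H_0(G,K_q(A))$. In view of (K1), it remains to see that $B$ is full and hereditary in $G\ltimes A$. The element $b(au_U)b'=ba\,\alpha_U(b')u_U$ is zero if $U\subset G\setminus X$ and lies in $B$ if $U\subset X$. Thus $B$ is hereditary. The ideal it generates contains every $u_UBu_U^*=\alpha_U(B)$, hence contains $A$, hence is all of $G\ltimes A$.
\end{proof}

\subsection{A mapping cone}\label{sec:cone}

Let $A$ be a $G$-C$^*$-algebra. We denote by $LA=r^*A$ the algebra of continuous sections $\xi$ on $G$ that vanish at infinity, with $\xi(h)\in A_{r(h)}$. It carries the action
\[
(g\xi)(h)=\alpha_g\bigl(\xi(g^{-1}h)\bigr)\qquad(r(g)=r(h)).
\]
Let $B\subset LA$ be the ideal of sections supported in $X$. Its translate by a bisection $U$ consists of the sections supported in $U$. So $B$ is fundamental and $LA$ is induced.

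Let $\cE$ be the completion of the compactly supported sections for the $A$-valued inner product
\[
\langle\xi,\zeta\rangle(x)=\sum_{r(h)=x}\xi(h)^*\zeta(h).
\]
With the same formula for the action, $\cE$ is an equivariant Hilbert $A$-module. Hence
\[
\hat A=\cK(A\oplus\cE)
\]
is a $G$-C$^*$-algebra, and it contains $A=\cK(A)$ as an invariant full corner. Pointwise multiplication represents $LA$ faithfully and equivariantly on $\cE$. It acts by compact operators: if $\xi$ and $\zeta$ are supported in the same bisection, then multiplication by $\xi\zeta^*$ is the rank one operator $\xi\langle\zeta,\cdot\rangle$.

Now let $I\subset A$ be an invariant ideal which is induced. We place $I$ and $LA$ in the two diagonal corners of $\hat A$ and form the mapping cone:
\begin{equation}\label{eq:cone}
P=I\oplus LA\subset\hat A,\qquad A'=\{f\in C_0((0,1],\hat A)\mid f(1)\in P\}.
\end{equation}
The algebra $P$ is induced. We write $\iota\colon\Sigma A\to A'$ for the inclusion.

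\begin{prop}\label{prop:cone}
The inclusion $A\subset\hat A$ induces isomorphisms on $K_\bullet(-)$ and on $K_\bullet(G\ltimes-)$. With these identifications, the maps $A'\to P\to\hat A$ induce an exact sequence of $R$-modules
\begin{equation}\label{eq:short}
0\to K_q(A')\to K_q(P)\to K_q(A)\to0
\end{equation}
and the maps $k$ and $j$ of an exact sequence
\begin{equation}\label{eq:long}
\cdots\to K_q(G\ltimes A')\xrightarrow{k}K_q(G\ltimes P)\xrightarrow{j}K_q(G\ltimes A)\xrightarrow{\partial}K_{q-1}(G\ltimes A')\to\cdots,
\end{equation}
in which $\partial$ is induced by $\iota$.
\end{prop}

\begin{proof}
Since $A$ is an invariant full corner of $\hat A$, the algebra $G\ltimes A$ is a full corner of $G\ltimes\hat A$. So (K1) gives the first claim.

The sections supported in $X$ form a direct summand of $\cE$ isomorphic to $A$. The corresponding corner of $\hat A$ is therefore full, and it equals $B\subset P$. By (K1), the map $K_q(P)\to K_q(\hat A)$ is surjective for every $q$. Now (K2) gives \eqref{eq:short}.

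The subalgebra $G\ltimes A'$ of $C_0((0,1],G\ltimes\hat A)$ contains $\Sigma(G\ltimes\hat A)$, and its image under evaluation at $1$ is $G\ltimes P$. It is therefore the mapping cone of $G\ltimes P\subset G\ltimes\hat A$, and (K2) gives \eqref{eq:long}.
\end{proof}

Suppose that $A$ is a $G\ltimes Z$-algebra. Then $C_0(Z)$ acts on $A\oplus\cE$ by $f(\xi a)=\xi(fa)$. This makes $\hat A$ a $G\ltimes Z$-algebra and preserves $A$, $I$ and $LA$. Hence $A'$ is a $G\ltimes Z$-algebra too. The next lemma is the reason for including $I$ in $P$.

\begin{lemm}\label{lem:homotopy}
Let $A$ be a $G\ltimes Z$-algebra, and suppose that $I=A_{\{\phi>0\}}$ for an invariant continuous function $\phi\colon Z\to[0,2]$. Then $\iota$ is equivariantly homotopic to a $C_0(Z)$-linear $*$-homomorphism $\theta\colon\Sigma A\to A'$ that vanishes on $\Sigma A_{\{\phi>1\}}$.
\end{lemm}

\begin{proof}
Extend each $h\in C_0(0,1)$ by zero to $\R$. For $t,\tau\in[0,1]$, the function $h(t-\tau\phi)\in C_b(Z)$ is invariant. It depends norm continuously on $(t,\tau)$, since $h$ is uniformly continuous, and it is zero for $t=0$. So the formula
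\[
\iota_\tau(h\otimes a)(t)=h(t-\tau\phi)\,a
\]
defines a homotopy of equivariant $C_0(Z)$-linear $*$-homomorphisms $\Sigma A\to C_0((0,1],A)$, with $\iota_0=\iota$.

The function $h(1-\tau\phi)$ vanishes wherever $\phi=0$. Hence $\iota_\tau(h\otimes a)(1)\in I\subset P$, and every $\iota_\tau$ takes values in $A'$. Finally, $h(t-\phi)$ vanishes on $\{\phi>1\}$ for all $t\le1$. So $\theta=\iota_1$ has the required property.
\end{proof}

\subsection{The tower of a proper algebra}\label{sec:tower}

In this subsection $G$ has torsion-free stabilizers, and $Z$ is a $\sigma$-compact proper $G$-space. These assumptions provide a supply of functions $\phi$ by the usual slice argument, as in \cite{PY1}.

\begin{lemm}\label{lem:slice}
For every $z\in Z$ there is an invariant continuous function $\phi\colon Z\to[0,2]$ with $\phi(z)=2$, such that $A_{\{\phi>0\}}$ is induced for every $G\ltimes Z$-algebra $A$.
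\end{lemm}

\begin{proof}
The stabilizer of $z$ is a compact subgroup of a discrete torsion-free group, so it is trivial. Thus the set $\{(gw,w)\mid(g,w)\in(G\setminus X)\times_XZ\}$ misses $(z,z)$. This set is closed, being the image of a closed set under a proper map. So $z$ has an open neighborhood $O$ with $gO\cap O=\emptyset$ for all $g\in G\setminus X$.

Choose $\psi\in C_c(O)$ with values in $[0,2]$ and $\psi(z)=2$. Each orbit meets $O$ at most once, so we may set $\phi(gw)=\psi(w)$ for $w\in O$, and $\phi=0$ outside $GO$. This function is continuous on each of the open sets $UO$, which cover $GO$. It vanishes outside $G\supp\psi\subset GO$, which is closed by properness. Hence $\phi$ is continuous.

Put $O'=\{\psi>0\}$. The sets $UO'$ have union $\{\phi>0\}$, and $UO'$ misses $O'$ when $U\subset G\setminus X$. So $A_{O'}$ is a fundamental ideal of $A_{\{\phi>0\}}$.
\end{proof}

Countably many of the resulting sets $\{\phi>1\}$ cover $Z$. List the corresponding functions as $\phi_0,\phi_1,\dots$, repeating each of them infinitely often, and put $W_m=\{\phi_m>1\}$. Then
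\begin{equation}\label{eq:cover}
\bigcup_{m\ge p}W_m=Z\qquad\text{for every }p\ge0.
\end{equation}
Given a $G\ltimes Z$-algebra $A$, put $A_0=A$. Inductively, apply \eqref{eq:cone} to $A_p$ and its ideal $I_p=(A_p)_{\{\phi_p>0\}}$, and denote the resulting algebras $P$ and $A'$ by $P_p$ and $A_{p+1}$. Proposition \ref{prop:cone} gives maps
\[
K_q(G\ltimes A_p)\xrightarrow{\partial}K_{q-1}(G\ltimes A_{p+1})\xrightarrow{\partial}K_{q-2}(G\ltimes A_{p+2})\xrightarrow{\partial}\cdots.
\]

\begin{prop}\label{prop:nil}
For every $p\ge0$ and $x\in K_q(G\ltimes A_p)$, we have $\partial^nx=0$ for some $n$.
\end{prop}

\begin{proof}
By \eqref{eq:cover}, the increasing invariant ideals $J_n=\sum_{m=p}^{p+n-1}(A_p)_{W_m}$ have dense union in $A_p$. So the subalgebras $G\ltimes J_n$ have dense union in $G\ltimes A_p$, and $x$ comes from $K_q(G\ltimes J_n)$ for some $n$.

Let $\theta_m\colon\Sigma A_m\to A_{m+1}$ be given by Lemma \ref{lem:homotopy}. By homotopy invariance, $\partial^n$ is induced by
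\[
\theta_{p+n-1}\circ\Sigma\theta_{p+n-2}\circ\dots\circ\Sigma^{n-1}\theta_p\colon\Sigma^nA_p\to A_{p+n}.
\]
Fix $m$ with $p\le m<p+n$. Each factor is $C_0(Z)$-linear, so it maps the ideal over $W_m$ into the ideal over $W_m$. The factor coming from $\theta_m$ kills that ideal. Therefore the composite is zero on $\Sigma^nJ_n$, and $\partial^nx=0$.
\end{proof}

\section{From homology to \texorpdfstring{$K$}{K}-theory}\label{sec:main}

Our spectral sequences lie in the half-plane $p\ge0$, with $d^r$ of bidegree $(-r,r-1)$. For $r>p$ the group $E^{r+1}_{pq}$ is thus a quotient of $E^r_{pq}$, and $E^\infty_{pq}$ is the inductive limit of these quotients. Convergence to $K_\bullet(G\ltimes A)$ has the usual meaning: each $K_n(G\ltimes A)$ is the union of subgroups $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ with $F_p/F_{p-1}\simeq E^\infty_{p,n-p}$.

\begin{prop}\label{prop:proper}
If $G$ has torsion-free stabilizers and $A$ is a proper $G$-C$^*$-algebra, then there is a convergent spectral sequence $E^2_{pq}=H_p(G,K_q(A))\Rightarrow K_{p+q}(G\ltimes A)$.
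\end{prop}

\begin{proof}
Take the tower of Section \ref{sec:tower}, and put
\[
D_{pq}=K_q(G\ltimes A_p),\qquad E^1_{pq}=K_q(G\ltimes P_p)\qquad(p\ge0).
\]
For $p<0$ put $D_{pq}=K_{p+q}(G\ltimes A)$, $E^1_{pq}=0$ and $\partial=\id$. By \eqref{eq:long}, the maps
\[
D_{p+1,q}\xrightarrow{k}E^1_{pq}\xrightarrow{j}D_{pq}\xrightarrow{\partial}D_{p+1,q-1}
\]
form an exact couple. Its spectral sequence \cite[Section 5.9]{Wei} is given by
\begin{equation}\label{eq:sheets}
E^r=j^{-1}(\im\partial^{r-1})\big/k(\ker\partial^{r-1}),\qquad d^r=k\,\partial^{-(r-1)}j.
\end{equation}

\emph{The second sheet.} The sequences \eqref{eq:short} splice to an exact sequence
\[
\cdots\to K_q(P_1)\to K_q(P_0)\to K_q(A)\to0.
\]
By Lemma \ref{lem:induced}, the modules $K_q(P_p)$ are induced and $\kappa$ identifies $H_0(G,K_q(P_p))$ with $E^1_{pq}$. The differential of this resolution and $d^1=kj$ are both induced by the equivariant $*$-homomorphisms
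\[
P_p\to\hat A_p\leftarrow A_p\to P_{p-1},
\]
with the middle arrow inverted. As $\kappa$ is natural, it is an isomorphism of complexes. Lemma \ref{lem:acyclic} now gives $E^2_{pq}\simeq H_p(G,K_q(A))$.

\emph{Convergence.} Fix $p\ge0$ and $q$, and filter $K=K_{p+q}(G\ltimes A)=D_{0,p+q}$ by $F_m=\ker\partial^{m+1}$. Then $F_{-1}=0$, and $\bigcup_mF_m=K$ by Proposition \ref{prop:nil}. Consider \eqref{eq:sheets} in bidegree $(p,q)$. For $r>p$ the numerator is $j^{-1}(\partial^pK)$. By Proposition \ref{prop:nil} again, the denominators increase to $k(D_{p+1,q})=\ker j$. Hence $j$ and $\partial^p$ induce isomorphisms
\[
E^\infty_{pq}=j^{-1}(\partial^pK)/\ker j\ \xrightarrow{\ \simeq\ }\ \partial^pK\cap\im j=\partial^pK\cap\ker\partial\ \xleftarrow{\ \simeq\ }\ F_p/F_{p-1}.\qedhere
\]
\end{proof}

To pass to general coefficients we need one routine observation, compare \cite{Mil}.

\begin{lemm}\label{lem:linear}
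For $y\in\KK^G(A,D)$, the induced map $y_*\colon K_q(A)\to K_q(D)$ is $R$-linear.
\end{lemm}

\begin{proof}
Represent $y$ by an equivariant cycle $(\cF,\pi,T)$. For a compact open set $V\subset X$, the cycle is $C_0(X)$-linear and so splits into its parts over $V$ and over $X\setminus V$. The first part defines $y_V\in\KK(1_VA,1_VD)$. Thus $y_*$ and $(y_V)_*$ are compatible with the inclusions of the summands $1_VA$, $1_VD$ and with the projections onto them.

The action of $G$ on $\cF$ is a unitary $w\colon s^*\cF\to r^*\cF$, compatible with the actions on $A$ and $D$, such that $(r^*\pi)(a)\bigl(w(s^*T)w^*-r^*T\bigr)$ is compact for all $a\in r^*A$. Restricted to a bisection $U$, this says that the action of $U$ carries the cycle over $s(U)$ to a compact perturbation of the cycle over $r(U)$. So that action intertwines $(y_{s(U)})_*$ and $(y_{r(U)})_*$. Since $\alpha_U$ is the composite $A\to1_{s(U)}A\to1_{r(U)}A\to A$, the map $y_*$ commutes with $1_U$.
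\end{proof}

\begin{theo}\label{thm:main}
Suppose that $G$ has torsion-free stabilizers and satisfies the strong Baum--Connes conjecture. Then every separable $G$-C$^*$-algebra $A$ has a convergent spectral sequence
\[
E^2_{pq}=H_p(G,K_q(A))\Rightarrow K_{p+q}(G\ltimes A).
\]
\end{theo}

\begin{proof}
Let $Q$ be a proper algebra that is $\KK^G$-equivalent to $C_0(X)$. Then $D=A\otimes_{C_0(X)}Q$ is proper, with $C_0(Z)$ acting on the second factor. By (K3) it is $\KK^G$-equivalent to $A$, and the equivalence induces isomorphisms $K_\bullet(G\ltimes A)\simeq K_\bullet(G\ltimes D)$ and $K_\bullet(A)\simeq K_\bullet(D)$. The second one is $R$-linear by Lemma \ref{lem:linear}. Proposition \ref{prop:proper}, applied to $D$, gives the required spectral sequence.
\end{proof}

\begin{coro}
For such $G$ there is a convergent spectral sequence
\[
E^2_{pq}=E^3_{pq}=H_p(G,K_q(\bC))\Rightarrow K_{p+q}(C^*_rG).
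\]
\end{coro}

\begin{proof}
Take $A=C_0(X)$. Then $K_0(A)=C_c(X,\Z)$ and $K_1(A)=0$, so the odd rows vanish and $d^2=0$.
\end{proof}

\begin{rema}
The following comparison plays no part in the proof. In the language of \cite{PY1}, each $P_p$ lies in the image of $\Ind_X^G$, and the corner $B$ of Section \ref{sec:cone} splits $P_p\to\hat A_p$ in $\KK^X$. So our tower is, up to suspensions, a phantom tower for the ideal $\ker\Res^G_X$. From the second sheet on, the ABC spectral sequence is independent of the choice of phantom tower \cite[Section 4]{Mey}. We therefore recover the spectral sequence of \cite{PY1}, whatever functions $\phi_p$ are chosen.
\end{rema}

\section{Examples}\label{sec:examples}

\subsection{Cocompact actions}

Suppose that the space $Z$ in Section \ref{sec:tower} has compact orbit space. Then finitely many sets $W_0,\dots,W_{n-1}$ cover $Z$, and we can repeat their functions periodically. In the proof of Proposition \ref{prop:nil} we have $J_n=A_p$, so $\partial^n=0$ on $D_{pq}$ for all $p\ge0$. Consequently $F_{n-1}$ is the whole $K$-group, and \eqref{eq:sheets} gives $E^{n+1}=E^\infty$.

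\subsection{A groupoid with torsion}

Let $G=\Z/2\Z$ and $A=\bC$, which is proper over a point. The tower with all $I_p=0$ still gives a spectral sequence with $E^2_{pq}=H_p(G,K_q(\bC))$. Its only nonzero term in total degree zero is $E^2_{00}=\Z$, whereas $K_0(C^*_rG)=\Z^2$. So some class survives every power of $\partial$. The step that fails is Lemma \ref{lem:slice}, the only place where torsion-freeness was used.

\end{document}
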